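\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\renewcommand{\qedsymbol}{q.e.d.}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gl}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\ol}{\overline}
\newcommand{\dl}{\delta}
\newcommand{\dr}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\up}{\upsilon}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\gh}{\mathrm{gh}}
\newcommand{\Ant}{\mathrm{Ant}}
\newcommand{\lin}{\operatorname{lin}}

\begin{document}

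\begin{center}
{\bf NOETHER'S SECOND THEOREM WITHOUT REGULARITY\\ AND FINITENESS CONDITIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider an arbitrary Lagrangian of even and odd variables on an $n$-dimensional manifold. Its Noether identities are not assumed to be finitely generated, finitely reducible or regular in any sense. We show that it has complete hierarchies of gauge and higher-stage gauge supersymmetries, and that the ascent operator of each of them has an extension nilpotent on the shell. The classical master equation always has a local solution, unique up to stable equivalence. The homology regularity condition, together with its analogue in degree one, is necessary and sufficient for the Koszul--Tate complex to give all higher-stage supersymmetries. If the shell is smooth and $n\geq3$, a complete hierarchy can be ended at stage $n-2$, and this bound is optimal. Nilpotency on the shell cannot be improved: in non-Abelian BF theory with $n\geq 4$, no Koszul--Tate complex, finite or infinite, leads to an operator nilpotent off the shell.
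\end{abstract}

\section*{Introduction}

Giachetta, Mangiarotti and Sardanashvily \cite[Theorem 3]{gms} derive the gauge and higher-stage gauge supersymmetries of a Lagrangian from the Koszul--Tate complex of its Noether identities. They make three assumptions: the identities of each stage are finitely generated, they obey a homology regularity condition, and there are finitely many stages. The result is a cochain sequence. Whether its ascent operator has a nilpotent extension, at least on the shell, is left as a further condition on the system \cite[Remark 7]{gms}. Later versions of the theorem \cite{bgms,gms09,sard} retain finite generation and homology regularity. In \cite{bgms}, the master equation is solved under the additional assumption that an extension nilpotent off the shell exists.

Other approaches also impose restrictions. The classical existence theorem for a local solution of the master equation requires regular field equations and identities \cite{bbh,fh,hen}. Paugam \cite{pau} works over the ring of differential operators under finiteness hypotheses. Felder and Kazhdan \cite{fk} prove existence and stable uniqueness without regularity for a function on a finite-dimensional variety, and they name local field theory as a case to be studied. For fields, finite generation is a real restriction. It already fails for the quadratic Lagrangian $\frac12xy^2$ on the plane, and so does homology regularity (Proposition \ref{sing}).

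We remove all these assumptions. Section 1 provides a completion of the field-antifield algebra in which the antibracket is defined for arbitrary families of ghosts, and in which passing to local functionals preserves exactness.

In Section 2, we compare Koszul--Tate resolutions with complete hierarchies of Noether identities. Both always exist. Homology regularity proves to be a property of the Lagrangian alone, and it measures exactly the difference between them (Theorem \ref{reg}). We also determine when a complete hierarchy can be ended, and bound its length (Theorem \ref{length}). For linear equations with constant coefficients, a bound of this kind is a known consequence of Hilbert's syzygy theorem (see, e.g., \cite{al}).

In Section 3, we prove Noether's second theorem for every Lagrangian, with a cochain complex in place of a cochain sequence (Theorem \ref{main}). In particular, the closure condition of \cite{gms} always holds (Corollary \ref{old}), and the existence and stable uniqueness theorem of \cite{fk} extends to all local field theories (Theorems \ref{main} and \ref{uniq}). The inductive scheme is the usual homological perturbation argument \cite{fk,fh}. The idea of applying it to a module resolution comes from the universal Lie $\infty$-algebroids of \cite{lls,ll}, whose brackets are not required to be local on $X$.

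Section 4 shows that these results are sharp. The standard generators of non-Abelian BF theory are known to be reducible only on the shell \cite{birm,cm}. We prove that no other choice of generators avoids this (Theorem \ref{nogo}).

\section{Preliminary. Infinite families of ghosts}

Let $X$ be a smooth manifold of dimension $n\geq1$, $Y\to X$ a fiber bundle and $F\to X$ a vector bundle. Let $\cA=\cS^0_\infty[F;Y]$ be the ring of graded functions of finite jet order in the even and odd fields $s^A$ \cite{gms}. Formulas are written in local bases. All manifolds and vector bundles have finite atlases with possibly disconnected charts, so membership in a submodule can be tested locally.

Put $\cO=C^\infty(X)$. Unmarked tensor products are over $\cO$. The ring $\cD$ of finite order differential operators on $X$ acts on $\cA$ by total derivatives $d_\Lambda$, and $\cA[\cD]=\cA\ot\cD$ is the ring of total differential operators. Modules are Grassmann-graded. Graded derivations act on the left, vanish on $\cO$ and commute with total derivatives. Variational derivatives are the right ones. These conventions change the ascent operator of \cite{gms} by an overall sign.

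We fix an arbitrary even Lagrangian $L=\mathcal L\omega$, $\omega=d^nx$, with variational derivatives $\cE_A$. Let $I\subset\cA$ be the ideal generated by all $d_\Lambda\cE_A$, and put $\cB=\cA/I$. An expression vanishes on the shell if its coefficients belong to $I$.

\begin{defi}
A ghost system is a family, of any cardinality, of graded vector bundles $E_\alpha\to X$ of finite rank, each assigned a stage $k\geq 0$. Fiber coordinates $c^r$ on a bundle of stage $k$ are ghosts of ghost number $\gh=k+1$. The dual coordinates $\ol c_r$ on $E_\alpha^*\ot\wedge^nT^*X$, taken with opposite parity, are antifields of antifield number $\Ant=k+2$.
\end{defi}

We also have the antifields $\ol s_A$ of the fields, with $\Ant=1$. Ghosts have $\Ant=0$, antifields have $\gh=0$, and the \emph{degree} is $\gh-\Ant$. We write $z^a$ for fields and ghosts, and $\ol z_a$ for their antifields.

Let $K=\bigoplus K_j$ be the algebra of polynomials over $\cA$ in the jets of antifields, graded by $\Ant$. Let $K_{(j)}$ be the subalgebra generated by the jets with $\Ant\leq j$. The elements of $K_j$ linear in antifields form a projective $\cA[\cD]$-module $V_j$. We denote by $\lin$ the projection of $K$ onto $V=\bigoplus_{j\geq1}V_j$.

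A \emph{type} is a finitely supported function $\alpha\mapsto\mu(\alpha)\in\{0,1,\ldots\}$. An index $\alpha$ is identified with its characteristic function. Let $C^\mu$ be the $\cD$-module of polynomials over $\cO$ in the jets of ghosts which are homogeneous of order $\mu(\alpha)$ in the ghosts of each $E_\alpha$. For a $\cD$-module $M$, put
\[
\Loc_\mu(M)=\Omega^n(X)\ot_\cD(M\ot C^\mu),\qquad \Loc(M)=\prod_\mu\Loc_\mu(M).
\]
Thus $\Loc_\mu(M)$ consists of densities of type $\mu$ with coefficients in $M$, modulo $d_H$-exact ones. Elements of $\Loc(K)$ are called local functionals. The corresponding algebra of functions is $P=\prod_\mu K\ot C^\mu$. A sum over types may be infinite, but each term has finite jet order and contains finitely many antifields.

The first assertion below is a functorial form of Henneaux's locality argument \cite{hen}.

\begin{lem}\label{exact}
(i) The functor $\Loc_\mu$ is exact if $\mu\neq0$. (ii) Let $V_\alpha\subset V$ be the submodule generated by the antifields of $E_\alpha$. For an $\cA[\cD]$-module $M$, the map $\phi\mapsto\phi(\ol c_r)c^r\omega$ is a bijection of $\mathrm{Hom}_{\cA[\cD]}(V_\alpha,M)$ onto $\Loc_\alpha(M)$.
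\end{lem}

\begin{proof}
Since $C^\alpha=\cD\ot\Gamma(E^*_\alpha)$, integration by parts gives
\[
\Omega^n(X)\ot_\cD(M\ot C^\alpha)=(\Omega^n(X)\ot M)\ot_\cD C^\alpha=\Omega^n(X)\ot M\ot\Gamma(E_\alpha^*).
\]
This proves (ii). If $\mu(\alpha)>0$, polarization makes $C^\mu$ a direct summand of the $\cD$-module $C^{\mu-\alpha}\ot C^\alpha$. Hence $\Loc_\mu$ is a direct summand of the functor of tensor product with the flat $\cO$-module $\Omega^n(X)\ot C^{\mu-\alpha}\ot\Gamma(E_\alpha^*)$.
\end{proof}

A functional $\Phi$ with finitely many terms defines a graded derivation $Q_\Phi$ of degree $\deg\Phi+1$, and the antibracket, by
\[
Q_\Phi\ol z_a=\frac{\dl\Phi}{\dl z^a},\qquad Q_\Phi z^a=-\frac{\dl\Phi}{\dl\ol z_a},\qquad \{\Phi,\Psi\}=Q_\Phi\Psi.
\]
We use the standard relations (see \cite{bbh}), where $[\,\cdot\,]$ is the Grassmann parity:
\begin{equation}\label{jac}
\{\Phi,\Psi\}=-(-1)^{([\Phi]+1)([\Psi]+1)}\{\Psi,\Phi\},\qquad [Q_\Phi,Q_\Psi]=Q_{\{\Phi,\Psi\}}.
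\end{equation}
For even $\Phi$, they give $2Q_\Phi^2=Q_{\{\Phi,\Phi\}}$ and $\{\Phi,\{\Phi,\Phi\}\}=0$.

\begin{lem}
The expressions $Q_\Phi f$ and $\{\Phi,\Psi\}$ are defined termwise for all $f\in P$ and $\Phi,\Psi\in\Loc(K)$. The relations (\ref{jac}) remain true.
\end{lem}

\begin{proof}
Call a family summable if only finitely many of its members contribute to any given type $\mu$. Consider the family $Q_{\Phi_\lambda}f_\nu$, where subscripts denote types. A term with derivatives in $s^A$ and $\ol s_A$ contributes to $\mu$ only if $\lambda+\nu=\mu$. Suppose that $\Phi_\lambda$ is differentiated in an antifield of $E_\alpha$, and $f_\nu$ in its ghost. Then $\lambda\leq\mu$, which leaves finitely many $\lambda$. For each of them, finitely many $\alpha$ occur in $\Phi_\lambda$, and $\nu=\mu-\lambda+\alpha$. The remaining case is symmetric. So the family is summable.

The same count shows that both operations take a pair of summable families to a summable family. Iterated brackets can therefore be expanded termwise, and (\ref{jac}) follows from the finite case.
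\end{proof}

\section{Hierarchies of Noether identities}

\begin{defi}
A Koszul--Tate resolution of $L$ is a ghost system together with an odd derivation $\dl$ of $K$, of antifield number $-1$, such that $\dl\ol s_A=\cE_A$, $\dl^2=0$ and $H_j(K)=0$ for all $j>0$.
\end{defi}

Its existence is Tate's construction \cite{tate} (see \cite{dpp} for algebras over $\cD$).

\begin{prop}\label{tate}
Suppose that $\dl$ has the above properties, except that $H_j(K)=0$ is known only for $0<j<m$, where $m\geq1$. Then $K$ extends to a Koszul--Tate resolution by antifields with $\Ant\geq m+1$. In particular, every Lagrangian has a resolution.
\end{prop}

\begin{proof}
For each $m$-cycle $\Delta$ of definite parity, adjoin a scalar antifield $\ol c$ with $\dl\ol c=\Delta$. This kills $H_m$ and does not affect lower homology. Repeat for $m+1,m+2,\ldots$.
\end{proof}

Gauge supersymmetries depend only on the part of $\dl$ linear in antifields. We therefore study such linear data separately. Put $V_0=I$. Throughout, $\ga$ is either the ideal $I$ (the \emph{on-shell} case) or the zero ideal (the \emph{off-shell} case).

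\begin{defi}
A hierarchy of Noether identities modulo $\ga$ is a ghost system together with odd $\cA[\cD]$-linear maps $\dr:V_j\to V_{j-1}$, $j\geq1$, such that
\[
\dr\ol s_A=\cE_A,\qquad \dr^2V_2=0,\qquad \dr^2V_j\subset\ga V_{j-2},\quad j\geq3.
\]
It is complete at stage $k\geq 0$ if the complex
\begin{equation}\label{lin}
0\leftarrow V_0/\ga V_0\leftarrow V_1/\ga V_1\leftarrow V_2/\ga V_2\leftarrow\cdots
\end{equation}
is exact at the term with index $k+1$. It is complete if this holds for all $k$.
\end{defi}

For $\ga=I$, we denote the complex (\ref{lin}) by $\ol V$.

\begin{prop}\label{hier}
Complete on-shell and off-shell hierarchies exist. For any Koszul--Tate resolution, the maps $\dr=\lin\circ\,\dl$ on $V_j$, $j\geq2$, define an on-shell hierarchy which is complete at stage zero.
\end{prop}

\begin{proof}
Let $Z=\ker(\dr|V_1)$ be the module of Noether identities. If $w\in V_1$ and $\dr w\in\ga I$, then $\dr w=\dr w'$ for some $w'\in\ga V_1$. So every one-cycle of (\ref{lin}) has a representative in $Z$. Map a free module $V_2$ onto $Z$. Then map a free module $V_{j+1}$ onto the $j$-cycles of (\ref{lin}), for $j=2,3,\ldots$, and lift this map to $V_j$. This gives a complete hierarchy.

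In a resolution, $\dl$ takes a product of two or more antifields to an element whose linear part lies in $IV$. Hence
\begin{equation}\label{lind}
\lin\dl f\equiv\dr\lin f\pmod{IV},\qquad f\in K_j,\quad j\geq2.
\end{equation}
This gives $\dr^2V_j\subset IV_{j-2}$ for $j\geq3$, and $Z=\dl K_2\subset\dr V_2+IV_1$. On $V_2$, we have $\dr^2=\dl^2=0$.
\end{proof}

We call this hierarchy the linear part of the resolution.

\begin{defi}
A resolution satisfies condition $(R_j)$, $j\geq2$, if each $j$-cycle of $K_{(j-1)}$ bounds in $K_{(j)}$. It satisfies $(R_1)$ if each one-cycle lying in $IV_1$ bounds in $K_{(1)}$.
\end{defi}

For $j\geq2$, these are the homology regularity conditions of \cite{gms}. Condition $(R_1)$ says that Noether identities vanishing on the shell are trivial.

\begin{theo}\label{reg}
(i) A Koszul--Tate resolution satisfies $(R_j)$ iff its linear part is complete at stage $j$. (ii) This property depends only on $L$ and $j$. (iii) If all $(R_j)$ hold, then every complete on-shell hierarchy coincides modulo $I$ with the linear part of some Koszul--Tate resolution.
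\end{theo}

\begin{proof}
(i) The complex $K/K_{(j)}$ vanishes in antifield numbers $\leq j$. Its next two terms are $V_{j+1}$ and $V_{j+2}\oplus V_1V_{j+1}$. The second summand is mapped onto $IV_{j+1}$. Since $H_j(K)=H_{j+1}(K)=0$, the map $v\mapsto\dl v$ induces an isomorphism
\[
\ol V_{j+1}/\dr\ol V_{j+2}=H_{j+1}(K/K_{(j)})\cong H_j(K_{(j)}).
\]
By (\ref{lind}), $\lin$ induces a map $\ell_j:H_j(K_{(j)})\to\ol V_j$. Its composition with this isomorphism is $\dr$. Therefore
\begin{equation}\label{ell}
\ker\ell_j\cong H_{j+1}(\ol V),\qquad \operatorname{im}\ell_j=\dr\ol V_{j+1}.
\end{equation}
It remains to show that $(R_j)$ is equivalent to the injectivity of $\ell_j$. For $j=1$, this is the definition. Let $j\geq2$. A $j$-cycle of $K_{(j-1)}$ has no linear part, so injectivity implies $(R_j)$. Conversely, let a cycle $\Phi$ represent an element of $\ker\ell_j$. Then $\lin\Phi=\sum(\dl w_i)v_i$ with $w_i\in V_1$ and $v_i\in V_j$. The cycle $\Phi-\dl\sum w_iv_i$ lies in $K_{(j-1)}$, and it bounds in $K_{(j)}$ by $(R_j)$.

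(ii) By Lemma \ref{tietze} in the Appendix, $H_*(\ol V)$ does not depend on the resolution.

(iii) Suppose that $\dl$ has been defined on $K_{(j)}$, with the prescribed linear part modulo $I$ and with $H_i(K_{(j)})=0$ for $0<i<j$. This is so for $j=1$. Extend $K_{(j)}$ to an auxiliary resolution by Proposition \ref{tate}. Its linear part is complete by (i), (ii) and Proposition \ref{hier}. By (\ref{ell}), $\ell_j$ is then an isomorphism onto $\ker(\dr|\ol V_j)$. The prescribed map $\dr$ takes the projective module $V_{j+1}$ onto this kernel. Lift it to a map $\dl$ into the $j$-cycles of $K_{(j)}$. Then $H_j(K_{(j+1)})=0$, which completes the induction.
\end{proof}

\begin{rem}
For even fields and $j\geq2$, the module $H_j(\ol V)$ of a resolution is the Andr\'e--Quillen homology $D_j(\cB/\cA;\cB)$ \cite{quil}. So $(R_j)$ means the vanishing of $D_{j+1}$. We do not use this interpretation.
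\end{rem}

We say that a hierarchy ends at stage $N$ if $V_j=0$ for $j>N+2$. Let $\cS^{1,0}$ be the module of contact one-forms. We call the shell \emph{smooth} if
\begin{equation}\label{con}
d_V:I/I^2\to\cB\ot_\cA\cS^{1,0}
\end{equation}
is a split monomorphism of $\cB$-modules. This is so if $I$ is generated by a part of a system of fiber coordinates on the infinite order jet manifold.

\begin{theo}\label{length}
Let $d$ be the projective dimension of the $\cB$-module $I/I^2$.

(i) A complete on-shell hierarchy with finitely many stages exists iff $d<\infty$. It can then be chosen to end at stage $\max(n+d-1,1)$, and none ends before stage $d-1$.

(ii) If the shell is smooth, it can be chosen to end at stage $\max(n-2,1)$.
\end{theo}

\begin{proof}
A complete hierarchy ending at stage $N$ gives a projective resolution of $\ol V_0=I/I^2$ over $\cB[\cD]$ of length at most $N+1$. Since $\cB[\cD]$ is projective over $\cB$, we get $d\leq N+1$.

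The Spencer complex $\cD\ot\Gamma(\wedge^iTX)$, $0\leq i\leq n$, is a resolution of the $\cD$-module $\cO$ which splits over $\cO$. Its tensor product with a $\cB[\cD]$-module $M$ is a resolution of $M$ by the modules $\cB[\cD]\ot_\cB(M\ot\Gamma(\wedge^iTX))$. Hence
\[
\mathrm{pd}_{\cB[\cD]}M\leq n+\mathrm{pd}_\cB M.
\]
In particular, $\mathrm{pd}_{\cB[\cD]}(I/I^2)\leq n+d$. If the shell is smooth, the cokernel of (\ref{con}) is projective over $\cB$, while its target is projective over $\cB[\cD]$. In this case, $\mathrm{pd}_{\cB[\cD]}(I/I^2)\leq n-1$.

Now let $\mathrm{pd}_{\cB[\cD]}(I/I^2)\leq N+1$ with $N\geq1$. In any complete hierarchy, the module $Z'=\ker(\dr|\ol V_{N+1})$ is projective. By Eilenberg's swindle, $Z'\oplus G\cong G$ for some free $\cB[\cD]$-module $G$. Add $G$ to $\ol V_{N+1}$ with $\dr G=0$. Take for $\ol V_{N+2}$ a free module mapped isomorphically onto $Z'\oplus G$, discard the higher terms, and lift the new map to $\cA[\cD]$.
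\end{proof}

\begin{rem}
If all $(R_j)$ hold, the same bounds apply to Koszul--Tate resolutions by Theorem \ref{reg}. The construction may use infinitely many ghosts at a given stage. For singular shells with $d<\infty$, we do not know whether there is a bound depending on $n$ alone.
\end{rem}

\section{Noether's second theorem}

We first define complete systems of gauge supersymmetries without reference to Noether identities. The fields are regarded as variables of stage $-1$. By a $k$-stage transformation with parameters in a graded vector bundle $E$ we mean an odd derivation which acts only on the variables of stage $k-1$, and only on finitely many bundles of them. Its coefficients are $\cA$-linear combinations of the jets of the ghosts of $E$.

\begin{defi}
Let a $k$-stage transformation be given for each bundle of stage $k$ of a ghost system, and let $u_{(k)}$ be their sum. A zero-stage transformation $v$ is a gauge supersymmetry if $v(L)$ is $d_H$-exact. A $k$-stage one, $k\geq1$, is a gauge supersymmetry modulo $\ga$ if all $v(u_{(k-1)}z^a)$ have coefficients in $\ga$. If all the given transformations are gauge supersymmetries, they form a hierarchy with the ascent operator
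\[
u_e=\sum_{k\geq0}u_{(k)}.
\]
It is complete at stage $k$ if every $k$-stage gauge supersymmetry, with parameters in any bundle $E$, is obtained modulo $\ga$ from $u_{(k)}$ by replacing the $k$-stage ghosts with linear total differential expressions in the ghosts of $E$, zero for all but finitely many bundles.
\end{defi}

A hierarchy of Noether identities defines the even functional of degree zero
\begin{equation}\label{U1}
U_1=\sum_r(\dr\ol c_r)c^r\omega.
\end{equation}

\begin{prop}\label{dual}
The formula $u_ez^a=Q_{U_1}z^a$ is a bijection between hierarchies of Noether identities and hierarchies of gauge supersymmetries modulo $\ga$. It preserves and reflects completeness at each stage.
\end{prop}

\begin{proof}
Consider an even functional linear in the ghosts of a bundle $E=E_\alpha$ and in the antifields with $\Ant=k+1$. By Lemma \ref{exact}, it amounts to a morphism $\phi:V_\alpha\to V_{k+1}$. If we instead integrate the derivatives off the antifields, it amounts to a $k$-stage transformation $v$. Thus $\phi$ and $v$ are formal adjoints up to sign. Adjunction is involutive, reverses compositions, and preserves the property of having coefficients in $\ga$.

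It follows that $v$ is a gauge supersymmetry iff $\dr\phi=0$ when $k=0$, and iff $\dr\phi\equiv0$ modulo $\ga$ when $k\geq1$. This gives the bijection. Likewise, $v$ is obtained from $u_{(k)}$ by a substitution iff $\phi$ factors through $\dr:V_{k+2}\to V_{k+1}$ modulo $\ga$. Since $V_\alpha$ is projective, this means that the values of $\phi$ are boundaries in (\ref{lin}). Every $(k+1)$-cycle of (\ref{lin}) of definite parity is a value of some such $\phi$, with $E$ a line bundle. For $k=0$, this uses the first paragraph of the proof of Proposition \ref{hier}.
\end{proof}

An \emph{extension} of $u_e$ is an odd derivation $\up=u_e+\xi$ of ghost number one of the algebra $\prod_\mu\cA\ot C^\mu$, where the coefficients of $\xi$ are at least quadratic in ghosts. It is nilpotent modulo $\ga$ if all values of $\up^2$ have coefficients in $\ga$.

We call an even functional of degree zero a \emph{correction} if it is at least quadratic in ghosts. A \emph{master functional} of a Koszul--Tate resolution is a solution $S$ of the equation $\{S,S\}=0$ which differs by a correction from
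\[
L_e=L+\sum_r(\dl\ol c_r)c^r\omega.
\]

\begin{theo}\label{main}
Let $L$ be an arbitrary graded Lagrangian, and let $\ga=I$ or $\ga=0$.

(i) There exist complete hierarchies of gauge supersymmetries of $L$ modulo $\ga$. The ascent operator of each of them has an extension $\up$ nilpotent modulo $\ga$. It defines the cochain complex
\begin{equation}\label{brst}
0\to\cA/\ga\xrightarrow{\ \up\ }\prod_{\gh\mu=1}(\cA/\ga)\ot C^\mu\xrightarrow{\ \up\ }\prod_{\gh\mu=2}(\cA/\ga)\ot C^\mu\xrightarrow{\ \up\ }\cdots.
\end{equation}

(ii) Every Koszul--Tate resolution of $L$ has a master functional. The ascent operator of its linear part, whether complete or not, has an extension nilpotent on the shell. It defines a complex (\ref{brst}) with $\ga=I$.
\end{theo}

\begin{proof}
We begin with an observation used in both parts. Let $\Phi$ be even of degree zero. Then $Q_\Phi z^a$ has degree $\gh z^a+1$, so all its terms have ghost number greater than $\gh z^a$. Hence $Q_\Phi$ lowers neither the ghost number nor the polynomial order in ghosts. Let $Q^0_\Phi$ be its part preserving the ghost number. It annihilates $z^a$ and takes $\ol z_a$ to the ghost-free part of $\dl\Phi/\dl z^a$. So it is unchanged when a correction is added to $\Phi$. If $T$ is a correction of ghost number $p+1$, then
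\begin{equation}\label{step}
\{\Phi+T,\Phi+T\}=\{\Phi,\Phi\}+2Q_\Phi^0T+(\text{terms with }\gh>p+1),
\end{equation}
and all the added terms are at least quadratic in ghosts.

We first prove (ii). Let $S$ differ from $L_e$ by a correction, so that $Q_S^0=\dl$. The functional $R=\{S,S\}$ has degree one and no ghost-free part. Its part linear in ghosts is $2\sum(\dl^2\ol c_r)c^r\omega=0$. Let $R_p$ be its component with $\Ant=p$ and $\gh=p+1$. If $R\neq0$, take the least $p$ with $R_p\neq0$. Then $p\geq1$.

The component of ghost number $p+1$ of the identity $\{S,R\}=0$ is $\dl R_p=0$. By Lemma \ref{exact}, each complex $\Loc_\mu(K)$, $\mu\neq0$, is exact in positive antifield numbers. Working type by type, we find a correction $T$ of ghost number $p+1$ with $2\dl T=-R_p$. By (\ref{step}), the functional $S+T$ solves the master equation up to ghost number $p+1$. Start with $L_e$ and iterate. The corrections have increasing ghost numbers, so their sum exists and gives a master functional $S$.

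Let $\pi$ be the homomorphism setting all antifields to zero, and put $\up f=\pi Q_Sf$ for antifield-free $f$. This derivation is determined by the part of $S$ linear in antifields. That part is $U_1$ plus a correction, so $\up$ is an extension of $u_e$. The element $\pi Q_S\ol z_a$ has degree $1-\Ant\,\ol z_a$ and contains no antifields. Therefore
\[
\pi Q_S\ol s_A=\cE_A,\qquad\pi Q_S\ol c_r=0.
\]
Write $Q_Sf=\up f+w$ with $\pi w=0$. By the Leibniz rule, $\pi Q_Sw$ has coefficients in $I$. Since $Q_S^2=0$, so does $\up^2f=-\pi Q_Sw$.

We turn to (i). Existence follows from Propositions \ref{hier} and \ref{dual}. We work with the functionals in $\Loc(V)$ having no ghost-free part. They are closed under the antibracket, and their derivations preserve the antifield-free subalgebra. Write $T\equiv0$ if the image of $T$ in $\Loc(V/\ga V)$ is zero. Since $T=(\dl T/\dl\ol z_a)\ol z_a\omega$, this holds iff all $Q_Tz^a$ have coefficients in $\ga$.

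Let $U\in\Loc(V)$ differ from $U_1$ by a correction. The terms of $U$ containing $\ol s_A$ have ghost number one and belong to $U_1$. So $\dr^2V_2=0$ gives $\{L,U\}=0$. For $w\in V_1$, it follows that
\[
Q_U(\dr w)=Q_UQ_Lw=-Q_LQ_Uw
\]
has coefficients in $I$. Thus $Q_U$ preserves the ideal of antifield-free elements with coefficients in $\ga$. This argument applies to any hierarchy, so the operator $\up$ of part (ii) also descends to (\ref{brst}). The formula $Q_{\{U,T\}}z^a=[Q_U,Q_T]z^a$ now shows that
\begin{equation}\label{ideal}
T\equiv0\quad\Longrightarrow\quad\{U,T\}\equiv0.
\end{equation}

The operator $Q_U^0$ equals $\dr$ on $V_j$ for $j\geq2$, and it vanishes on $V_1$. The part of $R=\{U,U\}$ linear in ghosts is $2\sum(\dr^2\ol c_r)c^r\omega\equiv0$. If $R\not\equiv0$, take the least $p$ with $R_p\not\equiv0$. Again $p\geq1$.

If $p\geq2$, the identity $\{U,R\}=0$ and (\ref{ideal}) give $\dr R_p\equiv0$. If $p=1$, we use $\{L,R\}=0$, which follows from $\{L,U\}=0$. It gives $\dr R_1=0$ in $\Loc(\cA)$, and hence in $\Loc(I)$ by Lemma \ref{exact}. In both cases, the component of $R_p$ of each type $\mu$ is a cycle of the complex obtained by applying $\Loc_\mu$ to (\ref{lin}). This complex is exact by completeness and Lemma \ref{exact}. So there is a correction $T\in\Loc(V_{p+1})$ with $2\dr T\equiv-R_p$.

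By (\ref{step}), iteration produces $U$ with $\{U,U\}\equiv0$. The restriction of $Q_U$ to antifield-free elements is the required extension.
\end{proof}

\begin{cor}\label{old}
For every finitely reducible system in the sense of \cite{gms}, the ascent operator of \cite[Theorem 3]{gms} has a polynomial extension, involving only the original ghosts, which is nilpotent on the shell. Thus its gauge and higher-stage gauge supersymmetries always form an algebra on the shell.
\end{cor}

\begin{proof}
The complex of an $N$-stage system in that theorem has $H_j=0$ for $0<j\leq N+2$. By Proposition \ref{tate}, it extends to a resolution whose new ghosts have $\gh\geq N+3$. Take $\up$ from Theorem \ref{main}(ii). For an original variable $z^a$, the ghost number of $\up z^a$ is at most $N+2$. So $\up z^a$ contains no new ghosts and has finitely many types.
\end{proof}

Theorem \ref{reg} and Propositions \ref{hier} and \ref{dual} give the following.

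\begin{cor}\label{all}
The ascent operator of a Koszul--Tate resolution always provides all zero-stage gauge supersymmetries on the shell. It provides all $k$-stage ones, $k\geq1$, iff $(R_k)$ holds. If all $(R_k)$ hold, then every complete on-shell hierarchy of gauge supersymmetries arises, modulo $I$, from a Koszul--Tate resolution.
\end{cor}

The last assertion is the direct second theorem in homology terms.

A \emph{trivial extension} of a resolution adds a family of pairs of antifields $(y,w)$ with $\dl w=y$, $\dl y=0$ and $\Ant\,y\geq2$. The result is again a resolution. A master functional is extended to it by adding $\sum yc^w\omega$, where $c^w$ is the ghost of $w$.

\begin{theo}\label{uniq}
After trivial extensions, any two master functionals of $L$ are related by a canonical transformation. This transformation is a convergent product of automorphisms $\exp Q_H$, with $H$ odd of degree $-1$.
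\end{theo}

The proof is given in Section 5.

\section{Examples}

Our first example lies outside the scope of \cite{gms}. Let $X=\R^2$ have coordinates $(x,t)$, let $y$ be an even scalar field, and put
\begin{equation}\label{ex1}
L=\tfrac12xy^2\omega,\qquad\cE=xy.
\end{equation}

\begin{prop}\label{sing}
For the Lagrangian (\ref{ex1}), the $\cA[\cD]$-module $H_1(K_{(1)})$ of non-trivial Noether identities is not finitely generated, and $(R_2)$ fails.
\end{prop}

\begin{proof}
For $\Phi\in K_{(1)}$, let $\Phi^{[m]}$ be its Taylor term of order $m$ in the jets $y_\Lambda$ at zero. Then $(\dl\Phi)^{[m+1]}=\dl\Phi^{[m]}$. Over $\cO[1/x]$, the functions $d_\Lambda(xy)$ form a basis of the linear functions of the jets. So the complex of polynomials in $y_\Lambda$ and $\ol s_\Lambda$ over this ring is a Koszul complex, exact in positive antifield numbers.

Consequently, a cycle $\Phi$ of positive antifield number has $\Phi^{[0]}=0$. Also, $\Phi^{[1]}=\dl\sigma(\Phi)$ for a unique polynomial $\sigma(\Phi)$ in the $\ol s_\Lambda$ over $\cO[1/x]$. The map $\sigma$ is $\cD$-linear, and $\sigma(f\Phi)=f^{[0]}\sigma(\Phi)$ for $f\in\cA$. For a boundary, $\sigma(\dl\Psi)=\Psi^{[0]}$ has smooth coefficients.

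Identify $\ol s_\Lambda\ol s_\Sigma$ with the polynomial $p^\Lambda q^\Sigma-p^\Sigma q^\Lambda$ in $p,q\in\R^2$. Then $d_\lambda$ acts as $\dr/\dr x^\lambda+p_\lambda+q_\lambda$. In the variables $p+q$ and $p-q$, it does not raise the order in $p-q$. If $H_1(K_{(1)})$ were finitely generated, the polynomials $\sigma(\Phi)$ of all one-cycles would have bounded order in $p-q$ modulo smooth ones. Put $\ol s_k=d_t^k\ol s$. The one-cycle
\[
\dl(x^{-1}\ol s\,\ol s_k)=y\ol s_k-(d_t^ky)\ol s
\]
has $\sigma=x^{-1}(q_t^k-p_t^k)$, of order $k$ for every odd $k$. This proves the first assertion.

The two-cycle $\Phi=\dl(x^{-1}\ol s\,\ol s_1\ol s_2)$ has smooth coefficients. Suppose that it bounds in $K_{(2)}$. Then $\Phi=\dl(\Psi+\sum w_iv_i)$, where $\Psi\in K_{(1)}$, $w_i\in V_1$, and the $v_i$ are distinct jets of antifields with $\Ant=2$. The terms containing $v_i$ give $\dl w_i=0$. Thus $\Phi-\dl\Psi$ is a sum of products of two one-cycles, and has no Taylor term of order one. Hence $x^{-1}\ol s\,\ol s_1\ol s_2=\Psi^{[0]}$ is smooth, a contradiction.
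\end{proof}

By Corollary \ref{all}, every Koszul--Tate resolution of (\ref{ex1}) misses a second-stage gauge supersymmetry. So the two parts of Theorem \ref{main} concern different hierarchies in general.

Next, take the Abelian BF theory treated in \cite{gms}. Here $X=\R^n$ and $L=a\,d_Hb$, where $a$ is a function and $b$ is an $(n-1)$-form.

\begin{prop}
The shell of this theory is smooth, and no complete on-shell hierarchy ends before stage $n-2$. Hence Theorem \ref{length}(ii) is optimal for every $n\geq3$.
\end{prop}

\begin{proof}
The ideal $I$ is generated by a real vector space $W$ of linear functions of the jets. So the shell is smooth, and $I/I^2=\cB\ot_\R W$. For a complete hierarchy ending at stage $N$, the complex $\ol V$ therefore splits over $\cB$. Restrict it to the zero solution. We obtain a projective $\cD$-resolution of $\cO\ot_\R W$ of length at most $N+1$. The jets $d_\Lambda a$, $|\Lambda|>0$, span a direct summand of this module, isomorphic to the kernel of $\cD\to\cO$. Hence $\mathrm{pd}_\cD\cO\leq N+2$. But the Spencer resolution gives $\mathrm{Tor}_n^\cD(\Omega^n(X),\cO)=H^0_{\rm dR}(X)\neq0$.
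\end{proof}

Finally, let $\gl$ be a finite-dimensional non-Abelian Lie algebra, and let $X=\R^n$, $n\geq4$. Take a $\gl$-valued one-form $a$ and a $\gl^*$-valued $(n-2)$-form $b$, with
\begin{equation}\label{bf}
L=\langle b\wedge\cF\rangle,\qquad\cF=d_Ha+\tfrac12[a,a].
\end{equation}
Let $\nabla$ be the covariant total differential. Then $\nabla\cF=0$ and $\nabla^2=[\cF,\cdot\,]$. The field equations are $\cF=0$ and $\nabla b=0$. We arrange the antifields of $b$ into a $\gl$-valued two-form $\ol b$ with $\dl\ol b=\cF$. The operators $\dl$ and $\dr$ act on the coefficients of forms and commute with $\nabla$.

\begin{theo}\label{nogo}
For the Lagrangian (\ref{bf}), take the linear part of any Koszul--Tate resolution, or any on-shell hierarchy complete at stages zero and one. Then $\dr^2V_3\neq0$, and no extension of the ascent operator is nilpotent off the shell.
\end{theo}

\begin{proof}
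We claim that there are a $\gl$-valued three-form $f_2$ with coefficients in $V_2$ and a $\gl$-valued four-form $f_3$ with coefficients in $V_3$ such that
\[
\phi_1=\dr f_2-\nabla\ol b,\qquad\phi_2=\dr f_3-\nabla f_2
\]
have coefficients in $IV_1$ and $IV_2$, respectively. For a hierarchy complete at stages zero and one, this follows successively from $\dr\nabla\ol b=0$ and $\dr\nabla f_2=[\cF,\ol b]+\nabla\phi_1$. For a resolution, write $\nabla\ol b=\dl g_2$. Since $\dl[\ol b,\ol b]=2[\cF,\ol b]$, the form $\nabla g_2-\frac12[\ol b,\ol b]$ is a cycle, and so equals $\dl g_3$. By (\ref{lind}), we can take $f_j=\lin g_j$.

Suppose that $\dr^2f_3=0$. Then
\begin{equation}\label{obs}
[\cF,\ol b]+\nabla\phi_1+\dr\phi_2=0.
\end{equation}
Let $\alpha$ and $\beta$ be $\gl$-valued one-forms on an open subset of $X$. Elements of $V_1$ are linear in antifields, so we may substitute in them $a=\varepsilon\alpha$, $b=0$, $\ol a=0$ and $\ol b=d\beta$. We do this in (\ref{obs}) and take the coefficient of $\varepsilon$.

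A product $gw$, with $g\in I$ and $w\in V_1$, gives $g'(d\alpha)\,w_0(d\beta)$. Here $g'$ is a linear differential operator, and $w_0$ is $w$ taken at zero fields. If $\dr w=0$, then $w_0(d\beta)=0$, as one sees by linearizing this identity at the zero solution in the direction $a=\beta$. The coefficients of $\dr\phi_2$ lie in $I\,\dr V_2$, so $\dr\phi_2$ gives zero. The form $\phi_1$ gives $\Theta(d\alpha,d\beta)$ for a bidifferential operator $\Theta$ on $X$. The term $[a,\phi_1]$ is of order $\varepsilon^2$. We obtain
\begin{equation}\label{cs}
[\rho,\tau]=-d\Theta(\rho,\tau)
\end{equation}
for exact $\gl$-valued two-forms $\rho$ and $\tau$. Both sides are local. So (\ref{cs}) holds for all closed two-forms on any open subset of $X$.

Consider the open set $M=(\R^3\setminus\{0\})\times\R\cong S^2\times\R^2$ in $\R^4$. Let $\rho_0$ be the area form of $S^2$, and let $\tau_0$ be a compactly supported two-form on $\R^2$ with non-zero integral. Pull both back to $M\times\R^{n-4}$. Put $\rho=\rho_0e$ and $\tau=\tau_0e'$, where $e,e'\in\gl$ and $[e,e']\neq0$. The restriction of $\Theta(\rho,\tau)$ to $M\times\{0\}$ has compact support. By (\ref{cs}) and Stokes' theorem, $[e,e']\int_M\rho_0\wedge\tau_0=0$, which is false.

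Thus $\dr^2V_3\neq0$. By adjunction, $u_{(1)}(u_{(0)}s^A)\neq0$ for some $A$. For any extension $\up$, this expression is the part of $\up^2s^A$ linear in ghosts.
\end{proof}

By Theorem \ref{main}(i), one can always have completeness and nilpotency on the shell, or both off the shell. Theorem \ref{nogo} shows that completeness on the shell and nilpotency off the shell are in general incompatible.

\section{Appendix}

We prove Theorem \ref{uniq} by adapting the finite-dimensional strategy of \cite{fk}.

Let $J$ be a family of bundles whose antifields have $\Ant=j\geq2$. An \emph{elementary substitution} is an automorphism $\varphi$ of $K$ which sends these antifields $\ol c_r$ to $\ol c_r+f_r$ and fixes the other generators. Here the $f_r\in K_j$ do not depend on the antifields of $J$. The substitution replaces $\dl$ with $\varphi^{-1}\dl\varphi$.

\begin{lem}\label{tietze}
Any two Koszul--Tate resolutions of $L$ are made identical by trivial extensions and elementary substitutions, with finitely many steps for each $j$. In particular, the homology $H_*(\ol V)$ is the same for both.
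\end{lem}

\begin{proof}
Suppose that $(K,\dl)$ and $(K',\dl')$ agree on $K_{(j-1)}$. This is so for $j=2$. Let $x$ and $y$ stand for their respective antifields with $\Ant=j$. By exactness and projectivity, $\dl'y=\dl g$ and $\dl x=\dl'f$ for some $g\in K_j$ and $f\in K'_j$.

Extend $K$ by trivial pairs $(y,w)$ and substitute $y\mapsto y+g$. Extend $K'$ by trivial pairs $(x,w')$ and substitute $x\mapsto x+f$. Both resolutions now have the antifields $x$ and $y$ with $\Ant=j$, and the same differential on them. Lower antifields are unaffected, so we can proceed to $j+1$.

A substitution induces an isomorphism of the complexes $\ol V$, by (\ref{lind}). A trivial extension adds an acyclic summand to $\ol V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $H$ be odd, of degree $-1$ and of ghost number $p$. Then $Q_H$ has degree zero and does not lower the ghost number. On an element of degree $m$, each term of $Q_H$ produces either $\gh\geq p$ or $\Ant\geq p+1$. So the result has $\gh\geq\min(p,p+1+m)$. It follows that an infinite product of automorphisms $\exp Q_H$ with $p\to\infty$ stabilizes in each degree and ghost number, and so does its inverse. The limit preserves the antibracket, because a bracket with an element of fixed degree lowers the ghost number by a bounded amount.

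We first lift an elementary substitution $\varphi$. Put $H=\sum_Jf_rc^r\omega$, of ghost number $j-1$. Write $Q_H=Q'+Q''$, where $Q'$ is the derivation $\ol c_r\mapsto f_r$. It preserves the type and lowers the order in the antifields of $J$. The remainder $Q''$ preserves that order and raises the order in the ghosts of $J$ by one.

A word in $Q'$ and $Q''$ contributing to a given type therefore contains a bounded number of letters $Q''$. Each type is reached by $Q''$ from finitely many types, since each $f_r$ contains finitely many antifields. So only finitely many components of the argument contribute, and the number of letters $Q'$ is bounded as well. Hence $\exp Q_H$ is defined. Modulo ghosts, it equals $\varphi$. If $S$ is a master functional of $\dl$, then $\widetilde S=\exp(-Q_H)S$ solves the master equation, has ghost-free part $L$, and satisfies $Q^0_{\widetilde S}=\varphi^{-1}\dl\varphi$. So it is a master functional of the new differential.

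A step of Lemma \ref{tietze} does not involve the trivial pairs added later, so all these pairs can be added at the outset. We may thus assume that $S$ and $S'$ are master functionals of the same resolution.

Let $T$ be the component of $S'-S$ of least ghost number $p$. It is a correction, so $p\geq2$. The identity $\{S+S',S'-S\}=0$ gives $\dl T=0$. By Lemma \ref{exact}, $T=\dl H$, where $H$ is odd, of degree $-1$, of ghost number $p$, and at least quadratic in ghosts. The derivation $Q_H$ raises the order in ghosts, so $\exp Q_H$ is defined. We have
\[
Q_HS'=-Q_{S'}H=-T+(\text{terms with }\gh>p),
\]
and this expression is at least quadratic in ghosts. Moreover, $Q_H$ raises the ghost number of every generator except possibly the ghosts with $\gh=p$, and these do not occur in $T$. Therefore $\exp(Q_H)S'$ is a master functional which agrees with $S$ up to ghost number $p$. Iteration completes the proof.
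\end{proof}

\end{document}
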